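\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{{\rm E}}
\renewcommand{\P}{{\rm P}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp Size Bounds for Subvector Inference\\ with Many Moment Inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the bootstrap tests of Belloni, Bugni and Chernozhukov for a subvector of a partially identified parameter, with $n$ observations and $p$ moment inequalities. Their size bound has an error of order at least $(\log^4p/n)^{1/6}$. We prove a faster rate under weaker moment conditions. For bounded smooth moments, a parameter of fixed dimension and $p\ge n$, the new bound for the penalized bootstrap is sharp up to powers of $\log n$, for every $p$ and every value of the tuning parameter. The best attainable error is
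\[
\min\{(\log^2p/n)^{1/4},\ (\log p/n)^{1/6}\}+\log p/\sqrt n .
\]
The main tool is a new Gaussian coupling for MinMax statistics and their order statistics under arbitrary covariance.
\end{abstract}

\section{Introduction}

This paper concerns the accuracy of bootstrap tests for one component of a parameter that is partially identified by $p$ moment inequalities, where $p$ may far exceed the sample size $n$. Belloni, Bugni and Chernozhukov \cite{BBC}, hereafter BBC, base such tests on a MinMax statistic. Their main results bound the excess rejection probability by an approximation error times an anti-concentration parameter. That error is never of smaller order than $(\log^4p/n)^{1/6}$. For it to vanish, the tuning parameter $\kappa_n$ of their penalized bootstrap must also dominate the largest sampling error among the inequalities, which is typically of order $\sqrt{\log p}$.

Our main contribution is a better size bound for the same tests, together with a matching lower bound. Consider bounded smooth moments and a parameter of fixed dimension, and ignore powers of $\log n$. With polynomially many inequalities the error improves from $n^{-1/6}$ to $n^{-1/4}$. The range in which it vanishes grows from $\log^4p\ll n$ to $\log^2p\ll n$. No choice of $\kappa_n$ improves either statement. Moreover, $\kappa_n$ need not grow with $p$ at all, and its optimal value decreases with $p$.

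The penalized bootstrap originates in Bugni, Canay and Shi \cite{BCS}. That paper and Kaido, Molinari and Stoye \cite{KMS} treat a fixed number of inequalities, and Loh \cite{Loh} treats Donsker classes. We know of no improvement of the rates of BBC for many unstructured inequalities. Peccati and Turchi \cite{PT} compare MinMax statistics of Gaussian and Gaussian-subordinated matrices, with Kolmogorov bounds that are polynomial in the number of rows.

Much more is known about the Max statistic. Under arbitrary covariance and up to logarithms, the rate $n^{-1/4}$ of \cite{CCKK22} was improved to $n^{-1/3}$ by Gao and Zhang \cite{GZ}, and to $n^{-1/2}$ by Lopes and Masini \cite{LM} and by Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK26}. He and Cheng \cite{HC} obtained the exact order. These proofs exploit the convexity of rectangles; in \cite{LM,HC} it enters through the log-concavity of the partial derivatives of a smoothed indicator. A sublevel set of the MinMax is a union of rectangles, so these results do not apply to it. Our Lemma \ref{lem:key} is a counterpart of the Gaussian matrix estimates in \cite{GZ,LM,CCKK26,HC} that tolerates a factor which is not log-concave. It leads to a coupling with the optimal range of $p$.

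Two questions remain open. We do not know whether the MinMax coupling itself can reach the rate $n^{-1/2}$. Our upper bounds allow the dimension of the parameter to grow, but we prove their sharpness only when it is fixed.

Section \ref{sec:setup} defines the tests and Section \ref{sec:over} describes the sharp rate. Section \ref{sec:main} states the general bounds and Section \ref{sec:coup} the coupling. Proofs are in the appendices.

\section{Setup and Test Statistics}\label{sec:setup}

Let $W_1,\dots,W_n$ be i.i.d.\ copies of $W$. The true parameter $\theta^*$ belongs to the identified set
\[
\Theta_I=\{\theta\in\Theta\subseteq\R^{d_\theta}:\ \E[m_j(W,\theta)]\le0\text{ for all }j\in[p]\}.
\]
We test $H_0:h(\theta^*)=\bar h$ at a fixed level $\alpha\in(0,1)$, and write $\Theta_0=\{\theta\in\Theta:h(\theta)=\bar h\}$. Let $\bar m_{\theta,j}$ and $\hat\sigma_{\theta,j}^2$ be the sample mean and variance of $m_j(W_i,\theta)$. With i.i.d.\ $N(0,1)$ multipliers $\xi_i$ independent of the data, set
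\[
\hat z_{\theta,j}=\frac{\sqrt n\,\bar m_{\theta,j}}{\hat\sigma_{\theta,j}},\qquad
\hat v^*_{\theta,j}=\frac1{\sqrt n}\sum_{i=1}^n\xi_i\frac{m_j(W_i,\theta)-\bar m_{\theta,j}}{\hat\sigma_{\theta,j}},\qquad
T_n=\inf_{\theta\in\Theta_0}\max_{j\in[p]}\hat z_{\theta,j}.
\]
The penalized, discard and minimum resampling statistics of BBC are
\[
R^{PR}_n=\inf_{\theta\in\Theta_0}\max_{j\in[p]}\{\hat v^*_{\theta,j}+\hat z_{\theta,j}/\kappa_n\},\qquad
R^{DR}_n=\inf_{\theta\in\widehat\Theta_n}\max_{j\in\widehat\Psi_\theta}\hat v^*_{\theta,j},\qquad
R_n^{MR}=R_n^{PR}\wedge R_n^{DR}.
\]
Here $\widehat\Theta_n$ is a nonempty set of minimizers in $T_n$, and $\widehat\Psi_\theta=\{j:\hat z_{\theta,j}\ge\max_k\hat z_{\theta,k}-M_n\}$. The tuning parameters $\kappa_n\ge2$ and $M_n$ are nonrandom. The critical values $c_n^{PR},c_n^{DR},c_n^{MR}$ are the $(1-\alpha)$-quantiles of these statistics given the data. The anti-concentration parameter of BBC at scale $\delta$ is
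\[
\mathcal A_n(\delta)=\sup_{\epsilon\ge\delta}\epsilon^{-1}\P(|R_n^{PR}-c_n^{PR}|\le\epsilon).
\]

We write $\|\cdot\|$, $\|\cdot\|_\infty$ and $\|\cdot\|_*$ for the Euclidean, maximum and nuclear norms. For a matrix $x$, let $\M(x)=\min_k\max_jx_{kj}$. The left-continuous quantile function of $Z$ is $Q_Z$, and $\Phi,\phi$ are the standard normal distribution function and density. Small constants $c$ and large constants $C$ may change between occurrences.

\section{Overview of Main Results}\label{sec:over}

Call a model \emph{regular} with constant $C_1$ if Condition MB of Section \ref{sec:main} holds with $q=\infty$, $\chi=2$, $\log\bar A\le C_1\log(np)$, and
\[
d_\theta,\ v,\ b,\ L_G,\ L_C,\ 1/\vartheta_n,\ 1/\delta_0\ \le\ C_1 .
\]
For example, it suffices that $\Theta_0$ is a bounded convex set of fixed dimension, the $m_j$ and their first two derivatives in $\theta$ are uniformly bounded, their variances are bounded away from zero, and the polynomial minorant condition holds with fixed constants. For $\lambda>0$ define
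\begin{equation}\label{eq:Delta}
\Delta_n(\lambda)=\frac1{\kappa_n}+\frac{\log p}{\sqrt n}+\frac{\kappa_n\log p}{\sqrt n}\,1\{\kappa_n^6\log p\ge\lambda n\}.
\end{equation}

\begin{corollary}\label{cor}
There are $c,C$ depending only on $\alpha,C_1$ with the following property. Suppose the model is regular, $p\ge n$, and $\eta_n\equiv\Delta_n(c)\log^4n\le c$. Then, under $H_0$,
\[
\P(T_n>c_n^{PR}+C\eta_n)\le\alpha+C/n,\qquad
\P(T_n\ge c_n^{PR})\le\alpha+C\mathcal A_n(\eta_n)\eta_n+C/n .
\]
\end{corollary}

The first inequality needs no anti-concentration. The second concerns the test of BBC without modification. Theorem \ref{thm:lower} shows that both are sharp up to powers of $\log n$ and the constant inside the indicator.

Each term of \eqref{eq:Delta} has its own source. The first comes from the noise in the penalty $\hat z/\kappa_n$. The second comes from the non-Gaussianity of the data. The third arises because the shrunken penalty lets the bootstrap minimize over values of $\theta$ too far from $\Theta_I$. The indicator reflects a compensation. The noise in the penalty inflates the bootstrap variance by the factor $1+\kappa_n^{-2}$, and for small $\kappa_n$ this outweighs the third effect.

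Minimizing \eqref{eq:Delta} over $\kappa_n$ gives three regimes.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ccc}
\hline
Range of $L=\log p$ & Optimal $\kappa_n$ & Order of the error\\
\hline
$\log n\le L\le n^{1/4}$ & $(n/L^2)^{1/4}$ & $(L^2/n)^{1/4}$\\
$n^{1/4}\le L\le n^{2/5}$ & $c\,(n/L)^{1/6}$ & $(L/n)^{1/6}$\\
$n^{2/5}\le L\le n^{1/2}$ & $c\,(n/L)^{1/6}$ & $L/\sqrt n$\\
\hline
\end{tabular}
\end{center}

\section{Critical Values and Theoretical Guarantees}\label{sec:main}

Let $\sigma_{\theta,j}^2={\rm Var}(m_j(W,\theta))>0$, $\mu_{\theta,j}=\E[m_j(W,\theta)]/\sigma_{\theta,j}$ and $f_{\theta,j}=m_j(\cdot,\theta)/\sigma_{\theta,j}-\mu_{\theta,j}$. A class with envelope $F$ is VC type with constants $\bar A\ge e$, $v\ge1$ if, for every finitely supported $Q$ and $\epsilon\le1$, it is covered by $(\bar A/\epsilon)^v$ balls in $L^2(Q)$ of radius $\epsilon\|F\|_{Q,2}$.

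\medskip\noindent\textbf{Condition MB.} {\it
(i) The set $\Theta_0\subseteq[-\sqrt n,\sqrt n]^{d_\theta}$ is convex. The class $\{f_{\theta,j}:\theta\in\Theta_0,j\in[p]\}$ is pointwise measurable and VC type with constants $\bar A,v$. Its envelope satisfies $\|F(W)\|_{L^q}\le b$ for some $q\in(2,\infty]$.
(ii) On $\Theta_0$, each gradient $\nabla_\theta\mu_{\theta,j}$ is bounded by $L_G$ and is $L_G$-Lipschitz. Also $\E[(f_{\theta,j}-f_{\theta',j})^2]\le L_C\|\theta-\theta'\|^\chi$ for some $\chi\in[1,2]$.
(iii) For $\theta\in\Theta_0\setminus\Theta_I$,
\[
\max_j\mu_{\theta,j}\ge\vartheta_n\min\{\delta_0,\ {\rm dist}(\theta,\Theta_0\cap\Theta_I)\}.
\]}

This is the condition of BBC, stated for the centered functions, with $q>6$ relaxed to $q>2$. They state only the bound on the gradient, but their proof for the penalized bootstrap also uses $L_G$ as its Lipschitz constant. For $\gamma_n\in(0,1/e]$, define
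\begin{gather*}
\ell_n=\log(n/\gamma_n),\qquad D_n=\ell_n+d_\theta\log\{n(1+L_G+L_C)\},\qquad K_n=D_n+v\log(\bar An)+\log p,\\
\varepsilon_n=\ell_n^3\left\{\Big(\frac{D_n^2K_n}n\Big)^{1/4}+\frac{K_n^{1-1/q}}{\gamma_n^{1/q}n^{1/2-1/q}}\right\}.
\end{gather*}
Note that $D_n$ measures only the complexity of the minimization, and does not involve $p$.

\subsection{PR Bootstrap}

With a sufficiently small universal constant $c_0$, put
\begin{align*}
t_n&=\sup_{0\le s\le\sqrt{K_n}}\left\{\sqrt{L_CK_n}\Big(\frac{\kappa_ns}{\vartheta_n\sqrt n}\Big)^{\chi/2}+\frac{L_G\kappa_ns^2}{\vartheta_n^2\sqrt n}-\frac{c_0s}{\kappa_n^2}\right\},\\
\delta_n^{PR}&=\varepsilon_n+\frac{\sqrt{\ell_n}}{\kappa_n}+\frac{\sqrt{D_n}}{\kappa_n^2}+t_n .
\end{align*}

\begin{theorem}\label{thm:PR}
There are $c,C$ depending only on $\alpha,b,q$ with the following property. Assume Condition MB, $\varepsilon_n\le c$ and $\kappa_n\sqrt{K_n/n}\le c\vartheta_n\delta_0$. Then, under $H_0$,
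\[
\P(T_n>c_n^{PR}+C\delta_n^{PR})\le\alpha+C\gamma_n .
\]
Moreover, for every $\delta\ge\delta_n^{PR}$,
\[
\P(T_n\ge c_n^{PR})\le\alpha+C\mathcal A_n(\delta)\delta+C\gamma_n .
\]
\end{theorem}

Theorem \ref{thm:PR} differs from Theorem 2 of BBC in three places. Their leading term $\gamma_n^{-1/3}(K_n^4/n)^{1/6}$ becomes $\ell_n^3(D_n^2K_n/n)^{1/4}$. Their noise term, which is of order $\sqrt{K_n}/\kappa_n$ in general, becomes $\sqrt{\ell_n}/\kappa_n+\sqrt{D_n}/\kappa_n^2$. Finally, their two terms that increase with $\kappa_n$ are offset by the negative term in $t_n$.

\subsection{DR and MR Bootstrap}

\begin{theorem}\label{thm:MR}
Assume the conditions of Theorem \ref{thm:PR} and $M_n\ge C(1+L_G/\vartheta_n)\sqrt{K_n}$. Let
\[
\delta_n^{DR}=\varepsilon_n+\sqrt{L_CK_n}\,\{K_n/(\vartheta_n^2n)\}^{\chi/4},\qquad\delta_n^{MR}=\delta_n^{DR}+\delta_n^{PR}.
\]
Then, under $H_0$, both $\P(T_n>c_n^{DR}+C\delta_n^{DR})$ and $\P(T_n>c_n^{MR}+C\delta_n^{MR})$ are at most $\alpha+C\gamma_n$.
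\end{theorem}

In regular models $\delta_n^{DR}\le C\varepsilon_n$, so the first inequality of Corollary \ref{cor} also holds for $c_n^{MR}$.

\subsection{Lower Bounds}

\begin{theorem}\label{thm:lower}
There are $c,C,\lambda$ depending only on $\alpha$ with the following property. Let $n\ge C$, $p\ge n$, $\kappa_n\ge2$ and $\gamma_n=1/n$. There is a regular model with constant $C$ and one nuisance parameter in which $H_0$ holds, $\mathcal A_n(\delta_n^{PR})\le C$, and
\begin{equation}\label{eq:lower}
\P(T_n>c_n^{PR}+\eta)\ge\alpha+\eta
\end{equation}
for $\eta=c\min\{\Delta_n(\lambda),1\}/\log^8n$. If $\log^2p\ge n$, one can take $\eta=c$.
\end{theorem}

Since $c_n^{MR}\le c_n^{PR}$, inequality \eqref{eq:lower} also holds for the MR bootstrap.

\section{Coupling for the MinMax Functional}\label{sec:coup}

An array $x\in\R^{J\times N\times p}$ consists of matrices $x^1,\dots,x^J$. Let $\M_r(x)$ be the $r$th smallest of $\M(x^1),\dots,\M(x^J)$. The case $J=1$ is the MinMax. With $J$ large, $\M_r$ represents a simulated critical value, so the next result also controls the bootstrap.

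\begin{theorem}\label{thm:coup}
Let $X_1,\dots,X_n$ be independent centered arrays in $\R^{J\times N\times p}$ with $\|X_i\|_\infty\le B$, and let $V=\sum_i\E\|X_i\|_\infty^4$. Let $Y$ be centered Gaussian with the covariance of $S=\sum_iX_i$. For $\gamma\in(0,1/e]$ set $\ell=\log(n/\gamma)$, $D=\ell+\log(JN)$, $K=D+\log p$ and
\[
\delta=\ell^2BK+\ell^{3/2}(D^2KV)^{1/4}.
\]
For every nonrandom $x$ and $r\in[J]$, there is a coupling such that
\[
\P\big(|\M_r(x+S)-\M_r(x+Y)|>C\delta\big)\le C\gamma,
\]
where $C$ is universal.
\end{theorem}

Take $J=1$ and $B\asymp n^{-1/2}$. Up to powers of $\log(n/\gamma)$, the error is
\[
\frac{\log(Np)}{\sqrt n}+\Big(\frac{\log^2(2N)\log(Np)}{n}\Big)^{1/4},
\]
against $\gamma^{-1/3}\{\log^4(Np)/n\}^{1/6}$ in BBC. The first term is needed already for the Max, by the lower bounds in \cite{CCKK26}. For $N=1$ the bounds of \cite{CCKK26,HC} are stronger than ours.

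\appendix

\section{Proofs of Sections \ref{sec:over} and \ref{sec:main}}

We drop the subscript $n$. An event holds \emph{typically} if it fails with probability at most $C\gamma$. The condition $\varepsilon\le c$ implies that $K\le n$ and that $n$ is large. Put
\[
z=\sqrt n\,\mu,\qquad\rho=\sqrt{1+\kappa^{-2}},\qquad J=\lceil(n/\gamma)^2\rceil,\qquad B=b\,(\gamma K)^{-1/q}n^{1/q-1/2}.
\]
Then $B\ge n^{-1/2}$ and $\ell^3BK\le C\varepsilon$. Let $X_i$ be the array, indexed by $(\theta,j)$, obtained by centering $n^{-1/2}f_{\theta,j}(W_i)1\{F(W_i)\le B\sqrt n\}$. Let $S=\sum_iX_i$.

Choose a net $\mathcal N\subseteq\Theta_0$ that contains $\theta^*$, has mesh $\{n(1+L_G+L_C)\}^{-2}$, and satisfies $\log|\mathcal N|\le CD$. In this appendix $\M$ minimizes over $\mathcal N$. Let $G$ be centered Gaussian on $\mathcal N\times[p]$ with the covariance of $S$, and define
\[
\widetilde T=\M(G+z),\qquad\widetilde R=\M(\rho G+z/\kappa),\qquad\tilde c=Q_{\widetilde R}(1-\alpha),\qquad z_0=\inf_{\theta\in\Theta_0}\max_jz_{\theta,j}\le0 .
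\]

\begin{lemma}\label{lem:red}
Assume $H_0$, Condition MB(i)--(ii) and $\varepsilon\le c$. There is a constant $C_0$ with the following properties.

(a) If $z_0<-C_0\sqrt K$, then typically $T$ is below each of the three critical values.

(b) Otherwise, $T$ can be coupled with $\widetilde T$, and $R^{PR}$ with $\widetilde R$, so that they typically differ by at most $C\varepsilon$. Moreover, typically $|c^{PR}-\tilde c|\le C(\varepsilon+\sqrt\ell/\kappa)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} (Replicates.) Draw $J$ independent multiplier sequences $(\xi_i^a)_i$, and mark the resulting quantities by $a\in[J]$. Let $r_\pm$ be the integers nearest to $(1-\alpha\pm1/n)J$. By Hoeffding's inequality given the data, each critical value typically lies between the $r_-$th and $r_+$th smallest replicates of its bootstrap statistic.

Let $\bar\xi_i^a$ be $\xi_i^a1\{|\xi_i^a|\le4\sqrt\ell\}$ rescaled to variance one. The rescaling factor is $1+O(1/n)$. Typically no multiplier is truncated and $|\sum_i\xi_i^a|\le4\sqrt{n\ell}$ for all $a$. Put $S^a=\sum_i\bar\xi^a_iX_i$.

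\emph{Step 2.} (Truncation and studentization.) If $q<\infty$, the sum $\sum_i\{F(W_i)/(B\sqrt n)\}^q$ has mean at most $\gamma K$, so it is typically at most $K$. Hence, both typically and in mean,
\[
\sum_i\{F(W_i)/\sqrt n\}^k\,1\{F(W_i)>B\sqrt n\}\le B^kK,\qquad k=1,2 .
\]
If $q=\infty$ these sums vanish. Apply Lemma \ref{lem:max} with $t=4\ell$ to the truncated functions and their differences, with and without the factor $\bar\xi^a$, and to their squares. The squares are bounded by $nB^2$ and have second moment at most $nB^2$. We obtain, typically and uniformly in $a,\theta,j$,
\begin{equation}\label{eq:basic}
\begin{gathered}
\|S\|_\infty+\|S^a\|_\infty\le C\sqrt K,\qquad\hat\sigma/\sigma=1+O(B\sqrt K),\\
\hat z\,\hat\sigma/\sigma=z+S+O(BK),\qquad\hat v^{*a}\hat\sigma/\sigma=S^a+O(\sqrt\ell BK).
\end{gathered}
\end{equation}
For any one prescribed radius $r$ we also obtain, typically and for all $a$,
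\begin{equation}\label{eq:osc}
\sup_{\|\theta-\theta'\|\le r,\ j}\big\{|S_{\theta,j}-S_{\theta',j}|+|S^a_{\theta,j}-S^a_{\theta',j}|\big\}\le C(\sqrt{L_CK}\,r^{\chi/2}+\varepsilon).
\end{equation}

If the entries of an array are multiplied by factors in $[1-\eta,1+\eta]$, with $\eta<1$, then its MinMax $y$ changes by at most $\eta|y|$. Indeed, the maps $y\mapsto y\pm\eta|y|$ are increasing. We use this with $\eta=CB\sqrt K\le1/10$. In case (a) it gives $T\le0.9z_0+C\sqrt K$, while all replicates are at least $0.55z_0-C\sqrt K$. This proves (a) for large $C_0$.

In case (b) the MinMax values are $O(\sqrt K)$. Taking $r$ in \eqref{eq:osc} to be the mesh, we get, typically,
\begin{equation}\label{eq:lin}
T=\M(S+z)+O(\varepsilon),\qquad R^{PR,a}=\M\big(S^a+(S+z)/\kappa\big)+O(\varepsilon)\quad\text{for all }a .
\end{equation}

\emph{Step 3.} (Coupling.) The arrays $S,S^1,\dots,S^J$ are uncorrelated and share one covariance. Their Gaussian counterparts $G,G^1,\dots,G^J$ are therefore i.i.d. Treating $q\ge4$ and $q<4$ separately gives $\sum_i\E\|X_i\|_\infty^4\le C(1/n+B^4K)$. So Theorem \ref{thm:coup} applies to the arrays in \eqref{eq:lin}, with bound $C\sqrt\ell B$ and $V\le C\ell^2(1/n+B^4K)$, and its error is $O(\varepsilon)$. This gives the two couplings in (b). It also couples the $r_\pm$th smallest replicate with the $r_\pm$th smallest of
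\[
\widetilde R^a=\M\big(G^a+(G+z)/\kappa\big),\qquad a\in[J].
\]
Each $\widetilde R^a$ has the law of $\widetilde R$.

\emph{Step 4.} (Concentration of the critical value.) Let $\tilde c(G)$ be the $(1-\alpha)$-quantile of $\widetilde R^1$ given $G$. By Hoeffding's inequality and Lemma \ref{lem:iso}, both Gaussian order statistics are typically within $C/n$ of $\tilde c(G)$. The function $\tilde c(\cdot)$ is $\kappa^{-1}$-Lipschitz for $\|\cdot\|_\infty$. By Lemma \ref{lem:iso}, it is within $w=C\sqrt\ell/\kappa$ of its mean $\bar c$ outside probability $\gamma/n$. Averaging over $G$ gives
\[
Q_{\widetilde R}(1-\alpha-1/n)\le\bar c+w,\qquad Q_{\widetilde R}(1-\alpha+1/n)\ge\bar c-w .
\]
Lemma \ref{lem:iso} now yields $|\bar c-\tilde c|\le w+C/n$. Steps 1 and 3 complete the proof.
\end{proof}

The convex combination in the next proof is taken from \cite{BCS,BBC}. The new point is to retain the gain from $\rho>1$.

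\begin{lemma}\label{lem:pen}
Under the conditions of Theorem \ref{thm:PR}, $\widetilde T\le\widetilde R+C\delta^{PR}$ with probability at least $1-\gamma/J$.
\end{lemma}

\begin{proof}
Let $j(\theta)$ maximize $z_{\theta,j}$. By union bounds, with the stated probability and universal constants,
\[
\|G\|_\infty\le C\sqrt K,\qquad G_{\theta,j(\theta)}\ge-C\sqrt D,\qquad|G_{\theta,j}-G_{\theta',j}|\le C\sqrt{L_CK}\,\|\theta-\theta'\|^{\chi/2}
\]
for all $\theta,\theta'\in\mathcal N$ and all $j$. Put $\kappa'=\rho\kappa$ and $R'=\M(G+z/\kappa')$, so that $\widetilde R=\rho R'$. Let $\theta$ attain the minimum in $R'$ and let $s=\max_jz_{\theta,j}/\kappa'$. Since $\theta^*\in\mathcal N$, we have $s-C\sqrt D\le R'\le C\sqrt K$. Thus $s\le C\sqrt K$ and
\begin{equation}\label{eq:gain}
\widetilde R\ge R'+(\rho-1)s-C\sqrt D/\kappa^2,\qquad\frac1{3\kappa^2}\le\rho-1\le\frac1{2\kappa^2}.
\end{equation}

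If $s\le0$, then $z_{\theta,j}\le z_{\theta,j}/\kappa'+s$ for all $j$, because $\kappa'\ge2$. Hence $\widetilde T\le R'+s\le R'+(\rho-1)s$, and \eqref{eq:gain} gives the claim.

If $s>0$, then $\max_j\mu_{\theta,j}=\kappa's/\sqrt n<\vartheta\delta_0$. By Condition MB(iii), some $\theta_0\in\Theta_0\cap\Theta_I$ lies within $r=2\kappa's/(\vartheta\sqrt n)$ of $\theta$. Set $\theta'=\theta_0+(\theta-\theta_0)/\kappa'\in\Theta_0$. The Lipschitz gradient and $z_{\theta_0,j}\le0$ give $z_{\theta',j}\le z_{\theta,j}/\kappa'+\sqrt nL_Gr^2/\kappa'$. Evaluating at the net point nearest to $\theta'$,
\[
\widetilde T\le R'+C\sqrt{L_CK}\,r^{\chi/2}+\sqrt nL_Gr^2/\kappa'+C\sqrt K/n .
\]
Subtract \eqref{eq:gain} and write $s=Cs'$ with $s'\le\sqrt K$. If $c_0$ is small enough, the terms that depend on $s$ total at most $Ct_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PR}]
Case (a) of Lemma \ref{lem:red} is immediate. In case (b), Lemmas \ref{lem:red} and \ref{lem:pen} give, for every real $u$,
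\[
\P(T\ge c^{PR}+u)\le\P(\widetilde R\ge\tilde c+u-C\delta^{PR})+C\gamma .
\]
Since $\P(\widetilde R>\tilde c)\le\alpha$, the first claim follows. For $u=0$ the right side is at most $\alpha+\P(|\widetilde R-\tilde c|\le C\delta)+C\gamma$. By Lemma \ref{lem:red}(b), the last probability is at most $\P(|R^{PR}-c^{PR}|\le C'\delta)+C\gamma$. This gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MR}]
Again only case (b) needs proof. Work on the event \eqref{eq:basic} and let $\theta\in\widehat\Theta_n$. Since $T\le C\sqrt K$, we have $\max_jz_{\theta,j}\le C\sqrt K$. So some $\theta_0\in\Theta_0\cap\Theta_I$ lies within $r=C\sqrt{K/n}/\vartheta$ of $\theta$. For $j\notin\widehat\Psi_\theta$,
\[
z_{\theta_0,j}\le-M_n/4+C(1+L_G/\vartheta)\sqrt K\le-2\|S^a\|_\infty .
\]
Hence $\max_j(S^a+z)_{\theta_0,j}\le\max_{j\in\widehat\Psi_\theta}S^a_{\theta_0,j}$. By \eqref{eq:basic} and \eqref{eq:osc}, typically
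\[
R^{DR,a}\ge\M(S^a+z)-C\delta^{DR}\quad\text{for all }a .
\]
The $r_-$th smallest of the $\M(G^a+z)$ is typically within $C/n$ of $Q_{\widetilde T}(1-\alpha)$. As in Step 3 above, Theorem \ref{thm:coup} then shows that typically $c^{DR}\ge Q_{\widetilde T}(1-\alpha)-C\delta^{DR}$. The coupling of $T$ with $\widetilde T$ proves the claim for DR.

Next, $R^{MR,a}+C\delta^{DR}$ typically exceeds $\M(S^a+z)\wedge\M(S^a+(S+z)/\kappa)$, which is a MinMax with $2|\mathcal N|$ rows. Its Gaussian counterpart is $\M(G^a+z)\wedge\M(\rho\check G^a+z/\kappa)$, where $\check G^a=(G^a+G/\kappa)/\rho$ has the law of $G$. The array $\check G^a$ is a rotation of $G^a$ toward $G$ by an angle at most $1/\kappa$. By Lemmas \ref{lem:pen} and \ref{lem:iso}, typically and for all $a$,
\[
\M(\rho\check G^a+z/\kappa)\ge\M(\check G^a+z)-C\delta^{PR}\ge\M(G^a+z)-C'\delta^{PR}.
\]
The argument for DR now applies to MR.
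\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $\gamma=1/n$ and $L=\log p$, so that $D\le C\log n$ and $K\le CL$. For fixed $\lambda$,
\begin{equation}\label{eq:floor}
\Delta_n(\lambda)\ge c(L/n)^{1/4}.
\end{equation}
Indeed, this is clear if $L>n$. Otherwise, either $1/\kappa\ge\{L/(\lambda n)\}^{1/6}$, or the first and third terms of \eqref{eq:Delta} have product $L/\sqrt n$. Hence $\varepsilon\le C\Delta_n(\lambda)\log^{7/2}n$.

The expression maximized in $t_n$ is at most $s(C\kappa\sqrt{L/n}-c_0/\kappa^2)$. So $t_n=0$ if $\kappa^6L<\lambda n$ with $\lambda$ small, and $t_n\le C\kappa L/\sqrt n$ always. Thus $\delta^{PR}\le C\eta_n$. Finally, $\kappa\sqrt{K/n}$ is small, because either $\kappa^6L<\lambda n$ or $\kappa L/\sqrt n\le\eta_n$. Theorem \ref{thm:PR} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $L=\log p$, and let $\Delta_1,\Delta_2,\Delta_3$ be the three terms of $\Delta_n(\lambda)$, each capped at one. With a large constant $C_2$, distinguish three cases:
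\begin{enumerate}
\item $\Delta_3<(\Delta_1\vee\Delta_2)\log^8n$ and $\Delta_2<C_2\Delta_1$;
\item $\Delta_3<(\Delta_1\vee\Delta_2)\log^8n$ and $\Delta_2\ge C_2\Delta_1$;
\item $\Delta_3\ge(\Delta_1\vee\Delta_2)\log^8n$.
\end{enumerate}
In Case $i$ we prove \eqref{eq:lower} with $\eta=c\Delta_i$, which gives both assertions. By \eqref{eq:floor}, $\Delta_i\ge n^{-0.26}$ in Case $i$.

Only the restriction of a model to $\Theta_0$ matters, and we identify $\Theta_0$ with an interval. Inequalities are repeated as needed to make their number $p$. In each model below the moments are bounded and Lipschitz in $\theta$, with variance one. Their means are zero, except for one linear mean in Case 3. So the models are regular.

\medskip\emph{Case 1.} Let $W$ consist of $d+1$ independent random signs, indexed from $0$, where $d\ge2$ will depend only on $\alpha$. List the unit vectors $(1,0,\dots,0)$ and $(0,u/\sqrt d)$, $u\in\{-1,1\}^d$. Let $w_1,w_2$ be Lipschitz paths on the unit sphere that visit each listed vector together. Let them move one at a time, so that one of them is always at a listed vector. Put $m_j(W,\theta)=\langle w_j(\theta),W\rangle$ for $j=1,2$.

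Every MinMax then reduces to a minimum over the list. In particular, $R^{PR}$ is conditionally a minimum of boundedly many normal variables of variance one, so $\mathcal A_n\le C$. Define
\[
\varphi(x)=\min\Big\{x_0,\ -d^{-1/2}\sum_{l=1}^d|x_l|\Big\}.
\]
Lemma \ref{lem:tus} couples $n^{-1/2}\sum_iW_i$ with a standard normal vector $g$, and the sample covariance is typically $I+O(\sqrt{\log n/n})$. Let $g^*$ be an independent copy of $g$. Typically, and up to $O(\log n/\sqrt n)=o(\Delta_1)$, the statistic $T$ equals $\varphi(g)$. In the same sense, by Lemma \ref{lem:iso}, $c^{PR}$ equals the $(1-\alpha)$-quantile of $\varphi(g^*+g/\kappa)$ given $g$.

Let $H(t)=\P(-d^{-1/2}\sum_{l\ge1}|g_l|>t)$, and let $\zeta(y)$ solve $\Phi(y-\zeta)H(\zeta)=\alpha$. Then $0<\zeta'\le1$. By Anderson's inequality, the conditional quantile is at most $\zeta(g_0/\kappa)$. Put $\zeta_0=\zeta(0)$ and
\[
\Pi(s,\eta)=\P\{\varphi(g)>\zeta(sg_0)+\eta\}=\int_{x>\zeta(sx)+\eta}H(\zeta(sx)+\eta)\,\phi(x)\,dx .
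\]
This function is $C^1$ near the origin, with
\[
\Pi(0,0)=\alpha,\qquad\partial_s\Pi(0,0)=\zeta'(0)\phi(\zeta_0)\{H'(\zeta_0)-\zeta_0H(\zeta_0)\}.
\]
Since $H(\zeta_0)\ge\alpha$, we have $\zeta_0\to-\infty$ as $d\to\infty$. The local limit theorem bounds $|H'|$ uniformly in $d$. So the derivative is positive for large $d$, and $\Pi(1/\kappa,c/\kappa)\ge\alpha+c/\kappa$ for all $\kappa$ above some $\kappa_0(\alpha)$. This settles $\kappa\ge\kappa_0$.

For $\kappa\le\kappa_0$ we take a larger constant $d$. As $d\to\infty$, $\varphi(g)/\sqrt d\to-\sqrt{2/\pi}$ and $\varphi(g^*+g/\kappa)/\sqrt d\to-\rho\sqrt{2/\pi}$ in probability, uniformly in $\kappa$. So $T>c^{PR}+1$ with probability as close to one as we wish.

\medskip\emph{Case 2.} Let $k=\lfloor L\wedge\sqrt n\rfloor\ge n^{1/5}$ and $W=(e,I)$. Here $e$ is a random sign. Independently, the label $I$ takes each value in $[k]$ with probability $1/(100n)$, and is $0$ otherwise. For $u\in\{-1,1\}^k$ put $m_u(W,\theta)=e\,u_I$, with $u_0=1$. Let $N_*=\#\{i:I_i\ne0\}$ and $Z=n^{-1/2}\sum_{i:I_i=0}e_i$.

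By Chernoff bounds, typically $k/110\le N_*\le k/90$, and at most $0.02N_*$ observations repeat an earlier nonzero label. Then at least $0.96N_*$ nonzero labels occur exactly once. Also, typically $|Z|\le C\sqrt{\log n}$, so that $\hat\sigma_u^2=1-\bar m_u^2=1-O(\log n/n)$.

Since $\E|\xi_i+1/\kappa|\le\E|\xi_i+1/2|<0.9$, we have $\sum_{i:I_i\ne0}|\xi_i+1/\kappa|\le0.9N_*$ with conditional probability at least $1-1/n$. Therefore, typically,
\[
T\ge Z+\frac{0.96N_*-C\log n}{\sqrt n},\qquad
c^{PR}\le\Phi^{-1}(1-\alpha)+\frac Z\kappa+\frac{0.9N_*+C\log n}{\sqrt n}.
\]
Thus $T-c^{PR}\ge(1-1/\kappa)Z-\Phi^{-1}(1-\alpha)+c\Delta_2$. The Berry--Esseen theorem for $Z$ gives \eqref{eq:lower}, provided $C_2$ is large.

On the typical event, moving the multipliers in the direction $(e_i1\{I_i=0\}/\sqrt n)_i$ raises every $\hat v^*_u$ at rate at least $1/2$. So $R^{PR}$ has a bounded conditional density, and $\mathcal A_n\le C$.

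\medskip\emph{Case 3.} Here $\kappa\ge\log^8n$ and $L\le\sqrt n/\log^8n$. Also $\Delta_3\ge(L/n)^{1/4}\log^4n$, since either $\Delta_3=1$ or $\Delta_1\Delta_3=L/\sqrt n$. So the errors in Lemma \ref{lem:red} are $o(\Delta_3)$.

Let $W=(e_0,\dots,e_p)$ be independent random signs, $\Theta_0=[\pi/4,\pi/2]$, and
\[
\sqrt2\,m_j=e_0+e_j\cos\theta+e_p\sin\theta\quad(j<p),\qquad\sqrt2\,m_p=e_0+e_p+\theta-\pi/4 .
\]
Then $z_0=0$. Represent $G$ by independent standard normals $g_0,\dots,g_p$, and put $\bar g=\max_{1\le j<p}g_j$ and $\varphi(\theta)=\bar g\cos\theta+g_p\sin\theta$. Then
\begin{align*}
\sqrt2\,\widetilde T&=g_0+\min_{\theta\in\mathcal N}\max\{\varphi(\theta),\ g_p+\sqrt n(\theta-\pi/4)\},\\
\sqrt2\,\widetilde R&=\rho g_0+\min_{\theta\in\mathcal N}\max\{\rho\varphi(\theta),\ \rho g_p+\sqrt n(\theta-\pi/4)/\kappa\}.
\end{align*}
Since $\widetilde R$ has a bounded density, Lemma \ref{lem:red} gives $\mathcal A_n(\delta^{PR})\le C$.

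Outside probability $Cn^{-0.4}$ we have $1.4\sqrt L\le\bar g\le2\sqrt L$ and $|g_0|,|g_p|\le0.9\sqrt L$. On this event,
\[
-3\sqrt L\le\varphi'\le-\sqrt L/3,\qquad g_p+0.7\sqrt L\le\varphi(\pi/4)\le2.1\sqrt L .
\]
Separating $\theta-\pi/4\le3\sqrt{L/n}$ from its complement gives
\[
\sqrt2\,\widetilde T\ge g_0+\varphi(\pi/4)-9L/\sqrt n .
\]
Let $s=0.1\min\{1,\kappa\sqrt{L/n}\}$, and include $\pi/4+s$ in the net. At that point the first entry of the maximum in $\widetilde R$ is the larger one. Hence
\[
\sqrt2\,\widetilde R\le g_0+\varphi(\pi/4)-s\sqrt L/3+C\sqrt L/\kappa^2 .
\]
Now $s\sqrt L\ge0.1\Delta_3$ and $s\kappa^2\ge0.1\min\{\kappa^2,\sqrt\lambda\}$. For large $\lambda$ we conclude that $\widetilde R\le\widetilde T-c\Delta_3$ on this event.

By Lemma \ref{lem:iso}, $\tilde c\le Q_{\widetilde T}(1-\alpha)-c\Delta_3$. Applied to $-\widetilde T$, the same lemma gives $\P(\widetilde T\ge Q_{\widetilde T}(1-\alpha)-y)\ge\alpha+cy$ for $y\in[0,1]$. Lemma \ref{lem:red} now yields \eqref{eq:lower}.
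\end{proof}

\section{Proofs of Section \ref{sec:coup}}

This appendix uses the notation of Theorem \ref{thm:coup}, and all constants are universal. We write $\iota=(a,k,j)$ for the index of an entry.

Fix $\beta>0$ and let $\Lambda(u)=1/(1+e^{-u})$. For $y\in\R^d$ and $r\in[d]$, define the smooth order statistic $O_r(y)$ by
\[
\sum_{l=1}^d\Lambda\big(\beta\{O_r(y)-y_l\}\big)=r-\tfrac12 .
\]
It is within $\beta^{-1}\log(2d)$ of the $r$th smallest $y_l$. Its partial derivatives are proportional to $\Lambda'(\beta\{O_r(y)-y_l\})$ and sum to one. Since $\log\Lambda'$ is $1$-Lipschitz, their logarithms are $4\beta$-Lipschitz for $\|\cdot\|_\infty$.

Define $F_\beta(x)$ by replacing, in $\M_r(x)$, each row maximum by $B\log\sum_je^{x_{akj}/B}$, each minimum by $O_1$, and the outer order statistic by $O_r$. Then
\begin{equation}\label{eq:smooth}
|F_\beta-\M_r|\le B\log p+\beta^{-1}\log(4JN).
\end{equation}
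Put $f_t=\Lambda(\beta(F_\beta-t))$ and $\psi_t=-\partial_tf_t=\sum_\iota\partial_\iota f_t$. All derivatives of $f_t$ are bounded. We have $0<\psi_t\le\beta$, and $\log\psi_t$ is $\beta$-Lipschitz. The weights $e^{x_{akj}/B}/\sum_le^{x_{akl}/B}$ are log-concave, so the chain rule gives
\begin{equation}\label{eq:split}
\log\partial_\iota f_t=(\text{a concave function})+(\text{a $9\beta$-Lipschitz function}).
\end{equation}

\begin{lemma}\label{lem:key}
Let $g$ be a standard normal vector. Let $A$ be a linear map such that every entry of the array $Ag$ has variance at most $\sigma^2$. For fixed $x,t$, put $H_\iota=\E[\partial_\iota f_t(x+Ag)(gg^\top-I)]$. If $K\ge1\vee\log(JNp)$, then
\[
\sum_\iota\|H_\iota\|_*\le C(K+\beta\sigma\sqrt K)\{\E\psi_t(x+Ag)+\beta e^{-3K}\}.
\]
\end{lemma}

\begin{proof}
Let $P_\iota=\E\,\partial_\iota f_t(x+Ag)$ and $k_\iota=\log(\beta/P_\iota)\ge0$. Let $\E_\iota$ denote expectation under the density $\partial_\iota f_t(x+Ag)/P_\iota\le e^{k_\iota}$ relative to the law of $g$. Let $\Pi$ be an orthogonal projection. By Jensen's inequality, $\exp(s\E_\iota\|A\Pi g\|_\infty)\le2e^{k_\iota+K+s^2\sigma^2/2}$ for $s>0$. Hence
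\begin{equation}\label{eq:width}
\E_\iota\|A\Pi g\|_\infty\le C\sigma\sqrt{k_\iota+K}\le C\sigma(k_\iota+K)/\sqrt K .
\end{equation}

Now let $\Pi$ project onto the positive eigenspace of $H_\iota$. Put $y=\Pi g$ and $\bar y=\E_\iota[y\mid g-y]$. Gaussian integration by parts in $y$, with $g-y$ fixed, gives
\[
\E_\iota\|y\|^2-\E_\iota\|\bar y\|^2-\tr\Pi=\E_\iota\big\langle y-\bar y,\ \nabla_y\log\partial_\iota f_t(x+Ag)\big\rangle .
\]
Split the right side by \eqref{eq:split}. If $U$ is concave in $y$, then $\langle y-\bar y,\nabla U(y)\rangle\le\langle y-\bar y,\nabla U(\bar y)\rangle$, and the latter has conditional mean zero. The Lipschitz part contributes at most $9\beta\E_\iota\|A(y-\bar y)\|_\infty\le18\beta\E_\iota\|Ay\|_\infty$.

The squared norm of the mean of a law is at most twice its relative entropy with respect to the standard normal law. By the chain rule for relative entropy, $\E_\iota\|\bar y\|^2\le2k_\iota$. With \eqref{eq:width}, this gives
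\[
\tr(\Pi H_\iota)=P_\iota(\E_\iota\|y\|^2-\tr\Pi)\le C(1+\beta\sigma/\sqrt K)P_\iota(k_\iota+K).
\]
A second integration by parts, followed by \eqref{eq:width}, gives
\[
-\sum_\iota\tr H_\iota=-\E\langle Ag,\nabla\psi_t(x+Ag)\rangle\le\beta\sum_\iota P_\iota\E_\iota\|Ag\|_\infty\le\frac{C\beta\sigma}{\sqrt K}\sum_\iota P_\iota(k_\iota+K).
\]
To conclude, use $\|H_\iota\|_*=2\tr(\Pi H_\iota)-\tr H_\iota$, $\sum_\iota P_\iota=\E\psi_t(x+Ag)$, and $P_\iota k_\iota\le4KP_\iota+\beta e^{-4K}$.
\end{proof}

Say that random arrays $Z,Z'$ are $(\Delta,\gamma)$-\emph{close} if $\E f_{t+\Delta}(Z)\le\E f_t(Z')+\gamma$ for all $t$, and the same holds with $Z,Z'$ exchanged. Both parameters add along a chain of comparisons.

The next lemma splits every summand into three smaller ones without changing the covariance. Its proof replaces a random subset of the summands, in the spirit of \cite{DZ,AL}.

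\begin{lemma}\label{lem:split}
Let $X_i^1,X_i^2,X_i^3$ be independent copies of $X_i$, and suppose $\beta B\le1$. Then $x+\sum_iX_i$ and $x+\sum_i(\frac23X_i^1+\frac23X_i^2-\frac13X_i^3)$ are $(\Delta,C\gamma)$-close, where
\[
\Delta=C\ell^2\big\{BK+\ell\beta\sqrt{K(V+\ell B^4)}\big\}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} (Reduction to a reflection.) Let $\bar X_i$ be the average of the three copies, $y_{il}=X_i^l-\bar X_i$, and $\omega_i=\max_l\|y_{il}\|_\infty\le2B$. Draw $Y_i$ uniformly from $y_{i1},y_{i2},y_{i3}$. Then $\bar X_i+Y_i$ has the law of $X_i$, and $\bar X_i-Y_i$ has the law of $\frac23X_i^1+\frac23X_i^2-\frac13X_i^3$. Define
\[
\sigma(w)^2=\sum_{i:\omega_i>w}\omega_i^2,\qquad\Xi=\int_0^{2B}\{K+\beta\sigma(w)\sqrt K\}\,dw .
\]
We have $\sigma(w)\le\min\{2B\sqrt n,\ w^{-1}(\sum_i\omega_i^4)^{1/2}\}$. By a Chernoff bound, $\sum_i\omega_i^4\le C(V+\ell B^4)$ outside probability $\gamma$. Splitting the integral at $B/\sqrt n$ then gives $C\ell^2\Xi\le\Delta$. So we condition on all the copies and absorb $\sum_i\bar X_i$ into $x$. It remains to show that $x+\sum_iY_i$ and $x-\sum_iY_i$ are $(C\ell^2\Xi,C\gamma)$-close.

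Let $\epsilon=e^{-\ell}=\gamma/n$ and $\Gamma_i=3^{-1/2}\sum_lg_{il}y_{il}$, with standard normal $g_{il}$. Let $v_i$ have density $1/(2\ell v)$ on $[\epsilon^2,1]$. Let $u_i$ be uniform on $[-\bar u,\bar u]$, where $\bar u\in[1,\sqrt3]$ is chosen so that $\E[u_i^2+v_i]=1$. All these variables are independent. The law of $Y_i^*=u_iY_i+\sqrt{v_i}\,\Gamma_i$ is unchanged when the $y_{il}$ change sign. It therefore suffices to compare $\sum_iY_i$ with $\sum_iY_i^*$.

Let $\mathcal S$ contain each $i$ independently with probability $s$, and put
\[
Z(s)=x+\sum_{i\in\mathcal S}Y_i^*+\sum_{i\notin\mathcal S}Y_i,\qquad h(s,t)=\E f_t(Z(s)).
\]
Let $Z_i$ be $Z(s)$ without its $i$th term, and $\Psi_i(u,v)=\E f_t(Z_i+uY_i+\sqrt v\,\Gamma_i)$. Then
\begin{equation}\label{eq:der}
\partial_sh=\sum_i\{\E\Psi_i(u_i,v_i)-\Psi_i(1,0)\}.
\end{equation}

\emph{Step 2.} (One summand.) Define
\[
e_i(v)=\int_{-\bar u}^{\bar u}\big(|\partial_u^3\Psi_i|+|\partial_u\partial_v\Psi_i|\big)\,du,\qquad\bar e_i=\int_{\epsilon^2}^1e_i(v)\,dv .
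\]
We claim that the $i$th term of \eqref{eq:der} is $O(\bar e_i+\epsilon)$. Drop the index $i$ and put $a(v)=\partial_v\Psi(0,v)$. Since $Y$ is centered and has the covariance of $\Gamma$, we have $\partial_u\Psi(0,v)=0$ and $\partial_u^2\Psi(0,v)=2a(v)$. Taylor's formula gives, for $|u|\le\bar u$,
\begin{align}
\Psi(u,v)-\Psi(0,v)&=u^2a(v)+O(e(v)),\label{eq:t1}\\
\partial_v\{\Psi(u,v)-\Psi(0,v)\}&=O(e(v)).\label{eq:t2}
\end{align}
Choose $v_0\in[\epsilon^2,1]$ with $e(v_0)\le2\bar e$. Integrating \eqref{eq:t2} from $v_0$ and using \eqref{eq:t1} at $v_0$ yields
\[
\Psi(u,v)-\Psi(0,v)=u^2a(v_0)+O(\bar e).
\]
Comparison with \eqref{eq:t1} at $u=1$ gives $a(v)=a(v_0)+O(\bar e+e(v))$. Integrating once more in $v$,
\[
\Psi(u,v)=\text{constant}+a(v_0)(u^2+v)+O(\bar e)\qquad\text{on }[-\bar u,\bar u]\times[\epsilon^2,1].
\]
Hence $\E\Psi(u_i,v_i)=\Psi(\sqrt{1-\epsilon^2},\epsilon^2)+O(\bar e)$. The value on the right is $\Psi(1,0)+O(\epsilon)$, because $f_t$ is $\beta$-Lipschitz and $\beta B\le1$. This proves the claim.

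\emph{Step 3.} (All summands.) Let $\E_g$ integrate the $g_{il}$ only, and put
\[
\tau_i=\max_{l_1,l_2,l_3}\big|\E_g\nabla^3f_t(Z(s))[y_{il_1},y_{il_2},y_{il_3}]\big| .
\]
The integrand of $e_i$ is at most $2\E[\tau_i\mid i\in\mathcal S,u_i=u,v_i=v]$, and $(u_i,v_i)$ has density $1/(4\bar u\ell v)$. Therefore
\[
\sum_i\bar e_i\le\frac{C\ell}s\,\E\sum_{i\in\mathcal S}v_i\tau_i .
\]
Let $g_i=(g_{il})_{l\le3}$ and $H_\iota^{i}=\E_g[\partial_\iota f_t(Z(s))(g_ig_i^\top-I)]$. For $i\in\mathcal S$, two integrations by parts give $v_i\tau_i\le3\omega_i\sum_\iota\|H_\iota^{i}\|_*$.

The nuclear norms of the diagonal blocks of a matrix sum to at most its nuclear norm. Apply Lemma \ref{lem:key} to the $g_i$ with $i\in\mathcal S$ and $\omega_i>w$, and average over the remaining $g_i$. This gives
\[
\sum_{i\in\mathcal S:\,\omega_i>w}\ \sum_\iota\|H_\iota^{i}\|_*\le C\{K+\beta\sigma(w)\sqrt K\}\{\E_g\psi_t(Z(s))+\beta e^{-3K}\}.
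\]
Integrating over $w\in(0,2B)$ and using Step 2, we obtain
\[
|\partial_sh|\le\frac{C_3\ell\,\Xi}s\big(-\partial_th+\beta e^{-3K}\big)+C\gamma .
\]

Integrate this inequality along the curves $t(s)=t\pm C_3\ell\,\Xi\log s$, for $s\in[\epsilon,1]$. The threshold moves by $C_3\ell^2\Xi$. Since $\beta\Xi\le CK\sqrt n$, the additive error is $C\ell^2\beta\Xi e^{-3K}+C\gamma\le C'\gamma$. Finally, $|h(\epsilon,t)-h(0,t)|\le n\epsilon=\gamma$. So $Z(0)$ and $Z(1)$ are $(C\ell^2\Xi,C\gamma)$-close.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coup}]
Take $\beta=\min\{1/(\ell B),\ (D^2/(\ell^6KV))^{1/4}\}$ and iterate Lemma \ref{lem:split}, keeping $f_t$ fixed. After $k$ steps there are $3^kn$ independent centered summands with the original total covariance. They are bounded by $(2/3)^kB$, and $V$ has become $(33/81)^kV$.

At step $k$ use $2^{-k}\gamma$ in place of $\gamma$. Then $\ell$ and $K$ grow by a factor at most $1+2k$, so the shifts and errors are summable. By Lindeberg's theorem the sums converge in law to $Y$. Hence $x+S$ and $x+Y$ are $(\Delta,C\gamma)$-close with
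\[
\Delta\le C(\ell^2BK+\ell^3\beta\sqrt{KV})\le C\delta .
\]
By \eqref{eq:smooth}, $\Lambda(-\ell)\le\gamma$ and $D/\beta\le\delta$, we obtain for all $t$
\[
\P(\M_r(x+S)>t+C\delta)\le\P(\M_r(x+Y)>t)+C\gamma,
\]
and likewise with $S$ and $Y$ exchanged.

Apply these inequalities with $\gamma'=\gamma^2/n$ in place of $\gamma$, which changes $\delta$ by a bounded factor. The quantile functions $Q_1,Q_2$ of $\M_r(x+S)$ and $\M_r(x+Y)$ then satisfy
\[
Q_2(u-C\gamma')-C\delta\le Q_1(u)\le Q_2(u+C\gamma')+C\delta .
\]
The entries of $Y$ have variance at most $nB^2$. So Lemma \ref{lem:iso} gives $|Q_2(u\pm C\gamma')-Q_2(u)|\le C'B$ for $u\in[2C\gamma,1-2C\gamma]$. Evaluating $Q_1$ and $Q_2$ at one uniform variable gives the coupling.
\end{proof}

\section{Technical Lemmas}

The following results are known. The first combines \cite[Corollary 5.1]{CCK14} with Bousquet's inequality \cite{Bou}.

\begin{lemma}\label{lem:max}
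Let $\mathcal G$ be pointwise measurable and VC type with constants $\bar A,v$ and constant envelope $U$. Suppose $\E[g(W)^2]\le\sigma^2$ for all $g\in\mathcal G$. Let $t\ge1$ and $H=v\log(\bar An)+t$. With probability at least $1-e^{-t}$,
\[
\sup_{g\in\mathcal G}\Big|n^{-1/2}\sum_i\{g(W_i)-\E g(W)\}\Big|\le C(\sigma\sqrt H+UH/\sqrt n).
\]
\end{lemma}

The operations on classes in the proof of Lemma \ref{lem:red} (truncation, centering, differences, squares and bounded multipliers) change $v\log(\bar An)$ by a bounded factor.

\begin{lemma}\label{lem:iso}
Let $Z=\varphi(g)$, where $g$ is a standard normal vector and $\varphi$ is $\sigma$-Lipschitz. For $s\ge0$ and $0<u<u'<1$,
\begin{gather*}
\P(Z\le t+\sigma s)\ge\Phi\big(\Phi^{-1}(\P(Z\le t))+s\big),\qquad\P(|Z-\E Z|>\sigma s)\le2e^{-s^2/2},\\
Q_Z(u')-Q_Z(u)\le C\sigma(u'-u)/\min\{u,1-u'\}.
\end{gather*}
If $g'$ is an independent copy of $g$ and $\omega>0$, then
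\[
\P\big(|\varphi(g\cos\omega+g'\sin\omega)-\varphi(g)|>\sigma\omega s\big)\le2e^{-s^2/2}.
\]
\end{lemma}

The first two bounds are Gaussian isoperimetry and concentration \cite{Led}, and the third follows from the first. The last is the Maurey--Pisier argument \cite{Pis}. The difference is an integral, over an interval of length $\omega$, of conditionally centered normal variables of variance at most $\sigma^2$, and Jensen's inequality bounds its Laplace transform. The lemma covers every function that is $1$-Lipschitz for $\|\cdot\|_\infty$, applied to a Gaussian array with variances at most $\sigma^2$.

\begin{lemma}[Tusn\'ady; see \cite{BM}]\label{lem:tus}
A sum of $n$ independent random signs can be coupled with $\sqrt n\,g$, where $g\sim N(0,1)$, so that they differ by at most $C(1+g^2)$.
\end{lemma}

\end{document}
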